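\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}

\begin{document}

\title[Einstein and conformally flat critical metrics]
{A short proof of the classification of Einstein and conformally flat
critical metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miao and Tam classified the Einstein and the conformally flat critical
metrics of the volume functional on compact manifolds with boundary.
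We give a short, elementary proof of their classification. In the
conformally flat case, the trace-free Ricci tensor vanishes either
everywhere or nowhere. If it vanishes nowhere, the flow along its simple
eigendirection identifies the manifold, or a double cover of it, with a
warped product. The proof requires no analysis of the critical set of the
potential. It also shows that the hypothesis on the first Dirichlet
eigenvalue in the original theorem can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega^n$, $n\ge3$, be a compact connected manifold with nonempty
smooth boundary $\Sigma$. In \cite{MT09}, Miao and Tam considered the
volume as a functional on the metrics that have a given constant scalar
curvature $R$ and induce a given metric on $\Sigma$. When the first
Dirichlet eigenvalue of $(n-1)\Delta_g+R$ is positive, they characterized
its critical points by the equation
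\begin{equation}\label{critical}
-(\Delta_g\lambda)g+\nabla^2_g\lambda-\lambda\Ric(g)=g
\ \text{ on }\Omega,\qquad \lambda=0\ \text{ on }\Sigma .
\end{equation}
As in \cite{MT11}, we take this equation as a definition.

\begin{df}
A metric $g$ on $\Omega$ is {\bf critical} if \eqref{critical} has a
smooth solution $\lambda$. We call $\lambda$ a {\bf potential} of $g$.
\end{df}

Examples include geodesic balls in space forms and certain domains in the
spatial Schwarzschild manifold. In \cite{MT11}, Miao and Tam determined
all critical metrics that are Einstein, and, under an eigenvalue
hypothesis, all that are conformally flat. The purpose of this note is to
give a simpler proof of these results. The first is the following.

\begin{thm}\label{thm-E}
If $g$ is an Einstein critical metric on $\Omega$, then $(\Omega,g)$ is
isometric to a geodesic ball in a simply connected space form.
\end{thm}

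The second is the main theorem of \cite{MT11}. There the first Dirichlet
eigenvalue of $(n-1)\Delta_g+R$ is assumed to be nonnegative. We prove
the theorem without this assumption.

\begin{thm}\label{thm-CF}
Let $g$ be a conformally flat critical metric on $\Omega$, with scalar
curvature $R$.
\begin{enumerate}
\item[(i)] Suppose $\Sigma$ is disconnected. Then it has two components,
and $(\Omega,g)$ is isometric to a warped product
$(I\times N,\,ds^2+r^2h)$ of the following kind. The interval $I$ is
compact and contains $0$ in its interior, $(N,h)$ is a closed manifold of
constant sectional curvature $\kappa_0$, and $r=r(s)>0$ satisfies
$r'(0)=0$ and
\[
r''+\frac{R}{n(n-1)}\,r=ar^{1-n},\qquad
(r')^2+\frac{R}{n(n-1)}\,r^2+\frac{2a}{n-2}\,r^{2-n}=\kappa_0
\]
for a constant $a>0$.
\item[(ii)] Suppose $\Sigma$ is connected. Then $(\Omega,g)$ is isometric
either to a geodesic ball in a simply connected space form, or to the
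quotient of a warped product as in {\rm(i)} by a free isometric action of
$\mathbb Z_2$.
\end{enumerate}
\end{thm}

The proof in \cite{MT11} builds on the work of Kobayashi and Obata
\cite{KO,K} on static metrics (see also Lafontaine \cite{L}). It follows
$\nabla\lambda$ from each boundary component and obtains a warped collar,
which ends on the critical set of $\lambda$. Most of the work is done at
that end. The warping function is analyzed there case by case, and graph
estimates show that the level sets converge to an embedded hypersurface
when they do not collapse. The maximum principle shows that the collars
fill $\Omega$. Finally the collars are glued, with separate arguments for
connected and disconnected boundary. Baltazar, Batista and Bezerra
\cite{BBB} extended the classification to Bach-flat metrics and to
metrics with harmonic Weyl tensor; they use this global argument
unchanged and keep the eigenvalue hypothesis. For related results, also
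based on the level sets of $\lambda$, see \cite{BDR,CDR}.

We follow an eigendirection of the Ricci tensor instead. It agrees with
the direction of $\nabla\lambda$ at regular points of $\lambda$, but
unless $g$ is Einstein it is smooth on all of $\Omega$. Its flow therefore
crosses the critical set of $\lambda$, and none of the steps just listed
is needed. The two cases of Theorem \ref{thm-CF} correspond to this line
field being orientable or not. Real analyticity is not used.

The local ingredients are known. The computation in Lemma \ref{lma-form}
goes back to \cite{KO} and appears, for \eqref{critical}, in
\cite{MT11,BDR}. The local identities in Lemma \ref{lma-global} are
Derdzi\'nski's description of Codazzi tensors with constant trace and two
eigenvalues (\cite{D81}; see also \cite[Chapter 16]{Besse}). The idea of
obtaining a global warped product from the Ricci eigenspaces is also his:
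it is used in \cite{D80} for closed manifolds with harmonic curvature. Our
proof of Theorem \ref{thm-E} is a version of Obata's argument \cite{O}.
What we add is the observation that these ideas replace the whole global
part of \cite{MT11}, together with a pointwise argument for the sign of
$a$. Apart from textbook Riemannian geometry, everything we use is proved
below.

Section 2 contains some identities for critical metrics and the proof of
Theorem \ref{thm-E}. Section 3 contains the proof of Theorem
\ref{thm-CF}. Throughout, conformally flat means locally conformally
flat, all data are smooth up to the boundary, and
$\Rm(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. We identify symmetric
$2$-tensors with endomorphisms by means of $g=\la\cdot,\cdot\ra$.

\section{Critical Einstein metrics}

We begin with a lemma that will be used for both theorems. Put
\[
\kappa=\frac{R}{n(n-1)},\qquad E=\Ric(g)-\frac Rn\,g,\qquad
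u=\kappa\lambda+\frac1{n-1}.
\]

\begin{lma}\label{lma-basic}
Let $g$ be a critical metric with potential $\lambda$.
\begin{enumerate}
\item[(i)] $R$ is constant, and for every vector $X$,
\begin{equation}\label{hess}
\nabla_X\nabla\lambda=\lambda EX-uX .
\end{equation}
\item[(ii)] $\nabla\lambda$ does not vanish on $\Sigma$. A connected
subset of $\{\lambda=0\}$ that meets $\Sigma$ is contained in $\Sigma$.
\item[(iii)] Suppose $E$ is a Codazzi tensor, that is,
$(\nabla_XE)Y=(\nabla_YE)X$. At a point where $\nabla\lambda\ne0$, let
$T=\pm\nabla\lambda/|\nabla\lambda|$. Then
\begin{equation}\label{radial}
\Rm(X,T)T=\kappa X-EX\qquad\text{for all }X\perp T .
\end{equation}
\end{enumerate}
\end{lma}

\begin{proof}
(i) The divergence of \eqref{critical} is $\lambda\,dR=0$. By
\eqref{critical}, $\lambda$ cannot vanish on a nonempty open set, so $R$
is constant. The trace of \eqref{critical} is $\Delta_g\lambda=-nu$, and
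its trace-free part says that $\lambda E$ is the trace-free part of
$\nabla_g^2\lambda$. Together these give \eqref{hess}.

(ii) Suppose $\nabla\lambda(q)=0$ with $q\in\Sigma$. By \eqref{hess}, the
second derivative of $\lambda$ at $q$ along a unit speed curve in $\Sigma$
is $-1/(n-1)$. This is impossible, since $\lambda=0$ on $\Sigma$. Thus
the normal derivative of $\lambda$ is nowhere zero on $\Sigma$, and
$\Sigma$ is both open and closed in $\{\lambda=0\}$.

(iii) Differentiating \eqref{hess} and using $du=\kappa\,d\lambda$, we get
\[
\Rm(X,Y)\nabla\lambda
=X(\lambda)(EY-\kappa Y)-Y(\lambda)(EX-\kappa X).
\]
Now take $Y=T$ and $X\perp T$.
\end{proof}

We will use the following standard fact twice.
\begin{enumerate}
\item[($*$)] Let $\Phi:M_1\to M_2$ be a smooth map between compact
connected manifolds with boundary. If $d\Phi$ is everywhere invertible and
$\Phi^{-1}(\p M_2)=\p M_1$, then $\Phi$ is a covering map.
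\end{enumerate}
Indeed, such a map is proper, and it is a local diffeomorphism at boundary
points as well as at interior points.

\begin{proof}[Proof of Theorem \ref{thm-E}]
Here $E=0$. Let $p$ be a point where $|\lambda|$ is largest. Then $p$ is
an interior point and $\nabla\lambda(p)=0$. Put
$\rho=\operatorname{dist}(p,\Sigma)$. Every unit speed geodesic $\gamma$
from $p$ is defined on $[0,\rho]$ and lies in the interior for $s<\rho$.
By \eqref{hess}, $\nabla\lambda=f'\gamma'$ along $\gamma$, where
$f=\lambda\circ\gamma$ solves
\[
f''=-\kappa f-\frac1{n-1},\qquad f(0)=\lambda(p),\qquad f'(0)=0 .
\]
So $f$ does not depend on $\gamma$, and $f'=-u(p)\sn$, where $\sn$ is the
solution of $\sn''+\kappa\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$.

One of these geodesics, say $\gamma_0$, is a shortest path to $\Sigma$.
Hence $f(\rho)=0$, and $f'(\rho)\ne0$ by Lemma \ref{lma-basic}(ii). In
particular the zeros of $f'$ are isolated. By \eqref{radial} and
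continuity, $\Rm(X,\gamma')\gamma'=\kappa X$ for $X\perp\gamma'$ along
every $\gamma$. The Jacobi equation then gives
\[
\exp_p^*g=ds^2+\sn^2(s)\,g_{\mathbb S^{n-1}}
\quad\text{on }B=\{v\in T_p\Omega:\ |v|\le\rho\}.
\]
Since $\gamma_0$ is minimizing, it has no point conjugate to $p$ before
time $\rho$. As $\sn(\rho)\neq0$, we conclude that $\sn>0$ on $(0,\rho]$.
Thus $(B,\exp_p^*g)$ is a geodesic ball in the simply connected space form
of curvature $\kappa$.

The connected set $\exp_p(\p B)$ lies in $\{\lambda=0\}$ and meets
$\Sigma$, so it lies in $\Sigma$. By ($*$), $\exp_p:B\to\Omega$ is a
covering. Since $f$ is strictly monotone on $[0,\rho]$, the only preimage
of $p$ is $0$. Therefore $\exp_p$ is an isometry.
\end{proof}

\section{Conformally flat critical metrics}

In this section $g$ is a conformally flat critical metric that is not
Einstein. Conformal flatness implies that the Schouten tensor is Codazzi
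and that the Weyl tensor vanishes (see \cite[Chapter 1]{Besse}). As $R$ is
constant, this means that $E$ is a Codazzi tensor and that, for
orthonormal $X$ and $Y$,
\begin{equation}\label{weyl}
\Rm(X,Y)Y=\kappa X+\frac1{n-2}
\Bigl(EX+\la EY,Y\ra X-\la EX,Y\ra Y\Bigr).
\end{equation}
Let $U$ be the nonempty open set on which $E\ne0$.

\begin{lma}\label{lma-form}
On $U$ there are a smooth nowhere zero function $\mu$ and a smooth line
field $\ell$ such that $\nabla\lambda\in\ell$ and
\begin{equation}\label{form}
EX=\mu\bigl(X-n\la X,\nu\ra\nu\bigr),
\end{equation}
where $\nu$ is either unit vector in $\ell$.
\end{lma}

\begin{proof}
At a point where $\nabla\lambda\ne0$, let
$\nu=\nabla\lambda/|\nabla\lambda|$ and $X\perp\nu$. The left side of
\eqref{radial} is orthogonal to $\nu$, so $\la EX,\nu\ra=0$. Hence $\nu$ is
an eigenvector of $E$; write $E\nu=(1-n)\mu\nu$. Comparing \eqref{radial}
with \eqref{weyl}, we find
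\[
-(n-2)EX=EX+(1-n)\mu X .
\]
Thus $EX=\mu X$, which proves \eqref{form} at such points.

These points are dense in $U$. Indeed, if $\nabla\lambda$ vanishes on an
open set, then $\lambda E=ug$ there by \eqref{hess}. The trace gives
$u=0$, so $\lambda\ne0$ and $E=0$ on that set. Passing to limits, we see
that $E$ has the form \eqref{form} at every point of $U$, necessarily with
$\mu\ne0$. Since $n\geq3$, the number $(1-n)\mu$ is the only simple
eigenvalue of $E$. So $\mu$ and the eigenline $\ell$ are well defined and
smooth. Finally, $\nabla\lambda\in\ell$ by construction where
$\nabla\lambda\neq0$, and trivially elsewhere.
\end{proof}

On each component of $U$ write
\[
\mu=ar^{-n},\qquad a=\pm1,\qquad r=|\mu|^{-1/n}.
\]
From now on $\nu$ is a local unit section of $\ell$, and a prime denotes
differentiation along $\nu$. The identities below are unchanged when $\nu$
is replaced by $-\nu$. The next lemma is the main step.

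\begin{lma}\label{lma-global}
We have $U=\Omega$. Moreover, $\nabla r\in\ell$,
\begin{equation}\label{nablanu}
\nabla_X\nu=\frac{r'}{r}\bigl(X-\la X,\nu\ra\nu\bigr)
\qquad\text{for all }X,
\end{equation}
and there is a constant $\kappa_0$ such that
\begin{equation}\label{ode}
r''+\kappa r=ar^{1-n},\qquad
(r')^2+\kappa r^2+\frac{2a}{n-2}\,r^{2-n}=\kappa_0 .
\end{equation}
\end{lma}

\begin{proof}
We work first on a component $U_0$ of $U$. By \eqref{form},
\[
(\nabla_XE)Y=X(\mu)\bigl(Y-n\la Y,\nu\ra\nu\bigr)
-n\mu\bigl(\la Y,\nabla_X\nu\ra\nu+\la Y,\nu\ra\nabla_X\nu\bigr).
\]
For $X,Y\perp\nu$, the part of the Codazzi equation orthogonal to $\nu$ is
$X(\mu)Y=Y(\mu)X$. Since $\dim\nu^\perp\ge2$, it follows that $X(\mu)=0$.
Thus $\nabla r=r'\nu$. For $X\perp\nu$ and $Y=\nu$, the Codazzi equation
now reads
\[
-n\mu\nabla_X\nu=\mu'X-n\mu\la X,\nabla_\nu\nu\ra\nu .
\]
Its two components give $\nabla_\nu\nu=0$ and
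$\nabla_X\nu=-\frac{\mu'}{n\mu}X=\frac{r'}rX$. This proves
\eqref{nablanu}.

Consequently $\nabla_X(r\nu)=r'X$ for all $X$. Differentiating once more,
we obtain
\[
r\Rm(X,\nu)\nu=X(r')\nu-r''X .
\]
For $X\perp\nu$, the left side equals $r(\kappa-\mu)X$ by \eqref{weyl} and
\eqref{form}. So $X(r')=0$, and the first equation in \eqref{ode} holds.
The left side of the second equation therefore has zero derivative, both
along $\nu$ and along $\nu^\perp$. Hence it is a constant $\kappa_0$ on
$U_0$.

It remains to show that $U_0=\Omega$. Dividing the second equation in
\eqref{ode} by $r^2$ gives
\[
\frac1{n^2}\bigl|\nabla\log|\mu|\bigr|^2
=\kappa_0|\mu|^{2/n}-\kappa-\frac{2\mu}{n-2}\qquad\text{on }U_0 .
\]
The right side is bounded, because $E$ is bounded on the compact manifold
$\Omega$. Thus $\log|\mu|$ is bounded along every path of finite length in
$U_0$. If $U_0\ne\Omega$, take a smooth path from a point of $U_0$ to a
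point outside $U_0$. At its first point outside $U_0$ we have $E=0$, so
$\log|\mu|\to-\infty$ as this point is approached. This is a
contradiction.
\end{proof}

\begin{lma}\label{lma-sign}
The constant $a$ is positive, and
\begin{equation}\label{wronskian}
r'\lambda'-r''\lambda=-\frac r{n-1}.
\end{equation}
\end{lma}

\begin{proof}
Substitute $\nabla\lambda=\lambda'\nu$ in \eqref{hess} and use
\eqref{form} and \eqref{nablanu}. Taking first $X\perp\nu$ and then
$X=\nu$, we get
\[
\frac{r'}r\lambda'=\mu\lambda-u,\qquad
\lambda''=(1-n)\mu\lambda-u .
\]
The first equation is \eqref{wronskian}, since $r''=(\mu-\kappa)r$. At a
point where $|\lambda|$ is largest we have $\lambda\ne0$, $\lambda'=0$ and
$\lambda\lambda''\le0$. There the two equations give $u=\mu\lambda$ and
$\lambda\lambda''=-n\mu\lambda^2$. Hence $\mu\ge0$ at that point, and so
$a=1$.
\end{proof}

The unit vectors in $\ell$ form a two-sheeted covering of $\Omega$. Let
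$M$ be one of its components. Then $M$ is a compact connected covering of
$\Omega$ of degree $d\in\{1,2\}$, and on $M$ the field $\nu$ is globally
defined. We lift $g$, $\lambda$ and $r$ to $M$ without changing notation.
All the preceding lemmas hold on $M$. Along $\p M$ the vector
$\nabla\lambda$ is nonzero and normal, so $\nu$ is normal to $\p M$.

\begin{prop}\label{prop-product}
Let $N$ be a component of $\p M$, and choose the sign of $\nu$ so that it
points inward along $N$. Then the flow of $\nu$ gives an isometry
\[
\Phi:\bigl([0,L]\times N,\ ds^2+r^2h\bigr)\longrightarrow(M,g)
\]
for some $L\in(0,\infty)$, where $h=r^{-2}g|_{TN}$. The functions $r$ and
$\lambda$ depend only on $s$.
\end{prop}

\begin{proof}
Let $s\mapsto\Phi(s,x)$ be the integral curve of $\nu$ starting at
$x\in N$. Let $L\in(0,\infty]$ be the supremum of the times $t$ such that
all these curves lie in the interior of $M$ for $0<s<t$. By compactness,
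$\Phi$ is defined for all finite $s\in[0,L]$, and if $L<\infty$ then one of
the curves is on $\p M$ at time $L$.

Let $Y$ be the field along an integral curve obtained by pushing forward
a tangent vector of $N$ by the flow. Then $\nabla_\nu Y=\nabla_Y\nu$. By
\eqref{nablanu}, $\la Y,\nu\ra$ is constant, hence zero, and $Y/r$ is
parallel along the curve. Therefore $\Phi^*g=ds^2+r^2h$; in particular
$d\Phi$ is invertible. Since $\nabla r$ and $\nabla\lambda$ are multiples
of $\nu$ and $N$ is connected, $r$ and $\lambda$ depend only on $s$.

The map $\Phi$ is injective: the integral curve through $\Phi(s,x)$,
followed backward, leaves $M$ at the point $x$ after time exactly $s$.
Hence
\[
\Vol(M)\ge L\,\bigl(\min_M r\bigr)^{n-1}\Vol(N,h),
\]
and $L$ is finite. The connected set $\Phi(\{L\}\times N)$ meets $\p M$,
and $\lambda$ is constant on it. So $\lambda=0$ on this set, and by Lemma
\ref{lma-basic}(ii) it is contained in $\p M$. By ($*$), $\Phi$ is a
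covering. Being injective, it is an isometry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-CF}]
If $g$ is Einstein, then $\Omega$ is a geodesic ball by Theorem
\ref{thm-E}, and $\Sigma$ is connected. Suppose $g$ is not Einstein, and
identify $M$ with $[0,L]\times N$ by Proposition \ref{prop-product}.

We first check that $M$ is a warped product of the kind described in (i).
The two equations for $r$ are \eqref{ode}, and $a>0$ by Lemma
\ref{lma-sign}. By \eqref{nablanu}, the slice $\{s\}\times N$ is umbilic
with principal curvatures $r'/r$. By \eqref{weyl}, \eqref{form} and the
Gauss equation, its sectional curvature is
\[
\kappa+\frac{2\mu}{n-2}+\Bigl(\frac{r'}r\Bigr)^2=\frac{\kappa_0}{r^2}.
\]
So $h$ has constant curvature $\kappa_0$. If $r'$ had no zero in $[0,L]$,
then \eqref{wronskian} would give $(\lambda/r')'<0$ on $[0,L]$, which is
impossible because $\lambda(0)=\lambda(L)=0$. Hence $r'(s_0)=0$ for some
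$s_0$. By \eqref{wronskian}, $\lambda(s_0)\ne0$, so $0<s_0<L$. We move the
origin of $s$ to $s_0$.

Now let $k$ be the number of components of $\Sigma$. The line field $\ell$
is normal to $\Sigma$, so the inward and outward unit normals trivialize
the two-sheeted covering over $\Sigma$. Thus $\p M$ has $dk$ components,
and therefore
\[
dk=2 .
\]
If $\Sigma$ is disconnected, then $k=2$, $d=1$ and $\Omega=M$. This proves
(i). If $\Sigma$ is connected, then $d=2$, and $\Omega$ is the quotient of
$M$ by the deck group $\mathbb Z_2$, which acts freely by isometries. This
proves (ii).
\end{proof}

\begin{rmk}
The proof also determines the action in (ii). The nontrivial deck
transformation reverses $\nu$, so it exchanges the two ends of
$[0,L]\times N$ and has the form $(s,x)\mapsto(L-s,\alpha(x))$. Since it
preserves $r$ and $g$ and acts freely, $r$ is symmetric about $L/2$, and
$\alpha$ is an isometric involution of $(N,h)$ without fixed points. These
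are the quotients constructed in \cite[Section 3]{MT11}.
\end{rmk}

\begin{rmk}
Dropping the eigenvalue hypothesis enlarges the class of metrics covered.
For $R>0$, it is shown in \cite[Section 3]{MT11} that there are critical
warped products, centered at a maximum of $r$, on which the first
Dirichlet eigenvalue of $(n-1)\Delta_g+R$ is negative.
\end{rmk}

A simply connected manifold has no connected double cover, so Theorem
\ref{thm-CF}(ii) gives the following form of \cite[Corollary 4.1]{MT11},
again with no eigenvalue hypothesis.

\begin{cor}
If $\Omega$ is simply connected and $\Sigma$ is connected, then every
conformally flat critical metric on $\Omega$ is that of a geodesic ball in
a simply connected space form.
\end{cor}

\end{document}
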